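\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\IN{{\mathbb N}}
\def\IR{{\mathbb R}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\mto{\rightrightarrows}
\def\leqc{\leq_{\mathrm W}^*}
\def\id{{\mathrm{id}}}
\def\dom{{\mathrm{dom}}}
\def\run{{\mathrm{run}}}
\def\DIS{\mathsf{DIS}}
\def\AD{\mathsf{AD}}
\def\ZF{\mathsf{ZF}}
\def\ZFC{\mathsf{ZFC}}
\def\DC{\mathsf{DC}}
\def\LDP{\mathsf{LDP}}
\def\Unif{\mathsf{Unif}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{A Least Discontinuous Problem Requires Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
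Schr\"oder asked whether the continuous Weihrauch lattice has a least discontinuous problem.
Brattka proved that his discontinuity problem $\DIS$ is least under the axiom of determinacy $\AD$,
and that it is not least under the axiom of choice. We prove converses that apply to every candidate.
Over $\ZF+\DC$, the existence of a least discontinuous problem implies that all Suslin sets are determined and that
$\AD$ holds in $L(\IR)$. It implies $\AD$ itself as soon as the discontinuity of the least problem is witnessed by some function,
however complicated. Hence, under the customary assumption that every multi-valued function on Baire space has a realizer,
a positive answer to Schr\"oder's question is equivalent to $\AD$, and the least problem can only be equivalent to $\DIS$.
The same holds under $V=L(\IR)$. These results extend from a single least problem to any basis of the discontinuous problems
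that is indexed by reals. The main step turns arbitrarily complicated functions into winning strategies, by letting
increasing descriptive complexity take the place of the order of moves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Continuous Weihrauch reducibility compares mathematical problems by the amount of discontinuity that is needed to solve them
(see \cite{BGP21} for a survey). This article concerns the question whether there is a smallest positive such amount.
We work in Zermelo-Fraenkel set theory with dependent choice, $\ZF+\DC$, and we mention all further axioms explicitly.
Every problem on represented spaces is equivalent to the induced problem on names, so it suffices to consider Baire space.

\begin{definition}[Problems and reducibility]
A {\em problem} is a multi-valued function $f:\In\IN^\IN\mto\IN^\IN$ that has a {\em realizer}, i.e., a function $F$ with
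$F(u)\in f(u)$ for all $u\in\dom(f)$. It is {\em discontinuous} if none of its realizers is continuous.
We write $f\leqc g$ if there are continuous $H,K:\In\IN^\IN\to\IN^\IN$ such that $K(u)\in\dom(g)$ and $H\langle u,v\rangle\in f(u)$
for all $u\in\dom(f)$ and $v\in gK(u)$.
\end{definition}

Angle brackets denote the usual tupling functions. The following question is recorded in \cite[Question~5.9]{BDMP19};
we read it as in \cite{Bra23}.

\begin{question}[Schr\"oder]
Is there a $\leqc$--least discontinuous problem?
\end{question}

We write $\LDP$ for the statement that there is one. Let $\Phi$ be the standard representation of continuous functions on Baire space.
Thus every continuous partial function is extended by some $\Phi_q$ with $q\in\IN^\IN$, and the smn-theorem holds.
Brattka introduced the total {\em discontinuity problem}
\[\DIS\langle q,p\rangle:=\{r\in\IN^\IN:\Phi_q(p)\mbox{ is undefined or different from }r\}.\]
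Using the Wadge games of Nobrega and Pauly~\cite{NP19}, he proved the following.

\begin{theorem}[Brattka~\cite{Bra23}]
\label{thm:Brattka}
The axiom of determinacy $\AD$ implies that $\DIS$ is a least discontinuous problem.
The axiom of choice implies that it is not.
\end{theorem}

The statement that $\DIS$ is least is called {\em Weihrauch determinacy}, and Brattka asked whether it implies $\AD$.
Schr\"oder's question leaves more room than this, since a least problem might lie strictly below $\DIS$.

Later work has found least problems within restricted classes. Pauly and Sold\`a~\cite{PS24} did so for problems with
codomain $\IN$, without any determinacy, and for every fixed codomain under $\AD$. Mourad~\cite{Mou26} did so for
problems that are discontinuous on a set of bounded Cantor-Bendixson rank.
For computable reductions, of which there are only countably many, the degrees above the identity $\id$ are dense~\cite{LMPSV}.

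We show that determinacy is needed for $\LDP$, whatever the least problem is. It is even needed for the existence of a
small coinitial family. By $\widehat g\langle u_0,u_1,...\rangle:=\langle g(u_0),g(u_1),...\rangle$ we denote the {\em parallelization} of $g$.

\begin{definition}[Witness functions and bases]
A {\em witness function} of a problem $f$ is a function $D:\IN^\IN\to\dom(f)$ such that, for every $q$, the value $\Phi_qD(q)$ is undefined
or does not belong to $fD(q)$.

A {\em basis} is a family $(f_a)_{a\in I}$ of discontinuous problems with $I\In\IN^\IN$, such that for every discontinuous problem $g$ there is
an $a\in I$ with $f_a\leqc\widehat g$. It is {\em witnessed} if there is a family $(D_a)_{a\in I}$ such that $D_a$ is a witness function of $f_a$.
\end{definition}

No continuity or definability is required of $D$, of $I$ or of the families. In comparison, the problems above $\DIS$ are exactly
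those with a {\em continuous} witness function~\cite{Bra23}. Since $g\leqc\widehat g$, a least discontinuous problem forms a basis with one element.
So does a least discontinuous problem for strong reducibility or in the parallelized lattice. Our main result is the following.

\begin{theorem}[Least problems and determinacy]
\label{thm:main}
In $\ZF+\DC$ the following are equivalent:
\begin{enumerate}
\item The axiom of determinacy $\AD$.
\item $\DIS$ is a least discontinuous problem.
\item Some $\leqc$--minimal discontinuous problem has a witness function.
\item There is a witnessed basis.
\end{enumerate}
\end{theorem}

Without any assumption on witnesses we obtain the following.

\begin{theorem}[Arbitrary bases]
\label{thm:Suslin}
In $\ZF+\DC$ the existence of a basis implies that every Suslin set is determined and that $\AD$ holds in $L(\IR)$.
\end{theorem}

Let $\Unif$ be the statement that every multi-valued function on Baire space has a realizer. This fragment of the axiom of choice
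is a customary assumption in Weihrauch complexity (see, e.g., \cite{HP13}), and it makes every basis witnessed.

\begin{corollary}[Schr\"oder's question]
\label{cor:Schroeder}
\
\begin{enumerate}
\item $\LDP\iff\AD$ holds in $\ZF+\DC+\Unif$ and in $\ZF+\DC+V=L(\IR)$.
\item $\ZF+\DC+\LDP$ and $\ZF+\DC+\AD$ are equiconsistent.
\item In $\ZFC$ there is no minimal discontinuous problem, and every coinitial set of discontinuous problems has more than $2^{\aleph_0}$ elements.
\end{enumerate}
\end{corollary}

We do not know whether $\LDP$ implies $\AD$ in $\ZF+\DC$ alone.

The proofs are related to earlier work on games in which strategies are replaced by functions that see the opponent's entire play.
Blass~\cite{Bla73} showed that determinacy by continuous functions implies $\AD$. Together with Lemma~\ref{lem:relation} below,
this already gives the implication from (2) to (1) in Theorem~\ref{thm:main}. The substance of that theorem lies in (3) and (4).
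Kechris~\cite{Kec85} showed that determinacy by functions from any family indexed by reals implies $\AD$, provided that $V=L(\IR)$.
A witnessed basis yields a principle between these two, and we derive $\AD$ from it with no assumption on the universe.
An arbitrary basis only yields multi-valued functions. In this case we follow Kechris in passing through the
theorem of Kechris and Woodin~\cite{KW83}.

In section~\ref{sec:bases} we convert bases into a dichotomy for binary relations.
In section~\ref{sec:strategies} we prove Theorem~\ref{thm:main}, and in section~\ref{sec:partitions} we prove Theorem~\ref{thm:Suslin}
and Corollary~\ref{cor:Schroeder}. Section~\ref{sec:conclusions} describes what remains open.

\section{Bases and Reply Systems}
\label{sec:bases}

We first note that minimal discontinuous problems are least. This is a continuous form of the known fact that the degree of $\id$ is meet-irreducible.
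The infimum of two problems is given by $(f\sqcap g)\langle u,v\rangle:=0f(u)\cup 1g(v)$ for $u\in\dom(f)$ and $v\in\dom(g)$.

\begin{lemma}[Infima]
\label{lem:meet}
If $f$ and $g$ are discontinuous, then so is $f\sqcap g$. Hence every minimal discontinuous problem is least.
\end{lemma}
\begin{proof}
Suppose that $F$ is a continuous realizer of $f\sqcap g$, and let $(v_n)_n$ be dense in $\dom(g)$.
For each $u\in\dom(f)$ there is a $v\in\dom(g)$ such that $F\langle u,v\rangle$ starts with $0$, since otherwise $g$ would be continuous.
This condition is open in $v$, so there is a least $n(u)$ such that $F\langle u,v_{n(u)}\rangle$ starts with $0$.
The map $u\mapsto n(u)$ is locally constant on $\dom(f)$. Deleting the first digit of $F\langle u,v_{n(u)}\rangle$ therefore
gives a continuous realizer of $f$, a contradiction.

If $f$ is minimal and $g$ is discontinuous, then $f\leqc f\sqcap g\leqc g$ follows.
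\end{proof}

Next we attach a problem to each relation $R\In2^\IN\times2^\IN$.
For $p\in\{0,1,2\}^\IN$ let $p^-$ be the finite or infinite binary sequence that remains when all digits $2$ are deleted. We define
\begin{align*}
\dom(g_R)&:=\{\langle x,p\rangle:x\in2^\IN,\ p\in\{0,1,2\}^\IN,\ \mbox{$p^-$ is finite or }(x,p^-)\notin R\},\\
g_R\langle x,p\rangle&:=2^\IN\setminus\{p^-\}.
\end{align*}
This is a variant of $\DIS$, in the form of an inequality problem~\cite{PS24}, with a restricted domain.
It has a realizer even if $R$ has no choice function: answer $000...$, unless this equals $p^-$, in which case answer $111...$.

\begin{lemma}[Relations as problems]
\label{lem:relation}
If $g_R$ is continuous, then there is a continuous $k:2^\IN\to2^\IN$ with $(x,k(x))\in R$ for all $x$.
\end{lemma}
\begin{proof}
Let $G$ be a continuous realizer of $g_R$. Given $x\in2^\IN$, we define words $w_0\prefix w_1\prefix...$ over $\{0,1,2\}$, starting with the empty word.
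The point $\langle x,w_n222...\rangle$ belongs to $\dom(g_R)$. By continuity there is a least $j$ such that $G\langle x',p\rangle(n)$ has the same value $i_n\in\{0,1\}$
for all $\langle x',p\rangle\in\dom(g_R)$ such that $w_n2^j\prefix p$ and $x'$ agrees with $x$ on the first $|w_n|+j$ digits.
Put $w_{n+1}:=w_n2^ji_n$ and $k(x):=i_0i_1...$. Each $w_n$ is determined by a finite prefix of $x$, so $k$ is continuous.

Let $p:=\sup_nw_n$, so that $p^-=k(x)$. If $(x,k(x))\notin R$, then $\langle x,p\rangle\in\dom(g_R)$, and $G\langle x,p\rangle=p^-$ by construction.
This is impossible for a realizer of $g_R$.
\end{proof}

We think of $R$ as a game in which player I chooses $x$, player II chooses $y$, and II wins if $(x,y)\in R$.
For $S\In(2^\IN)^3$ we write $S_e(y):=\{x:(e,y,x)\in S\}$.

\begin{definition}[Reply system]
A set $S\In(2^\IN)^3$ is a {\em reply system} if every $R\In2^\IN\times2^\IN$ satisfies one of the following conditions:
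\begin{enumerate}
\item[(R1)] There is a continuous $k:2^\IN\to2^\IN$ with $(x,k(x))\in R$ for all $x$.
\item[(R2)] There is an $e\in2^\IN$ with $\emptyset\neq S_e(y)\In\{x:(x,y)\notin R\}$ for all $y$.
\end{enumerate}
It is {\em single-valued} if all sets $S_e(y)$ are singletons.
\end{definition}

The point is that a single set $S$ serves for all relations $R$, including those that are far more complicated than $S$.

\begin{proposition}[From bases to reply systems]
\label{prop:reply}
If there is a basis, then there is a reply system. If there is a witnessed basis, then there is a single-valued reply system.
\end{proposition}
\begin{proof}
Let $(f_a)_{a\in I}$ be a basis. By a fixed bijection we regard each $e\in2^\IN$ as a triple $(a,q,r)$ of points of Baire space.
For $y\in2^\IN$ let $y^\infty:=\langle y,y,...\rangle$. We call $u$ {\em critical} for $(e,y)$ if $a\in I$, $u\in\dom(f_a)$, and
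$\Phi_q\langle u,y^\infty\rangle$ is undefined or not in $f_a(u)$. Since $f_a$ is discontinuous, critical points exist whenever $a\in I$.

If $\Phi_r(u)=\langle\langle x_0,p_0\rangle,\langle x_1,p_1\rangle,...\rangle$ with all $x_i\in2^\IN$ and $p_i\in\{0,1,2\}^\IN$, and if $p_i^-=y$ for some $i$,
then let $\xi(e,y,u):=x_i$ for the least such $i$. Otherwise let $\xi(e,y,u):=000...$. Define
\[S_e(y):=\{\xi(e,y,u):u\mbox{ is critical for }(e,y)\}.\]
Suppose that $R$ violates (R1). Then $g_R$ is discontinuous by Lemma~\ref{lem:relation}. Hence there is an $e=(a,q,r)$ such that
$f_a\leqc\widehat{g_R}$ holds via $H=\Phi_q$ and $K=\Phi_r$. If $u$ is critical for $(e,y)$, then $y^\infty$ is not a solution of
the instance $\Phi_r(u)$ of $\widehat{g_R}$. Thus $p_i^-=y$ for some $i$. For each such $i$ we have $(x_i,y)\notin R$, because $\langle x_i,p_i\rangle\in\dom(g_R)$.
This proves (R2).

Now suppose that witness functions $(D_a)_{a\in I}$ are given. By the smn-theorem there is a function $s$ with
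$\Phi_{s(q,y)}(u)=\Phi_q\langle u,y^\infty\rangle$. For $a\in I$ the point $D_as(q,y)$ is critical for $(e,y)$.
We can therefore use $S_e(y):=\{\xi(e,y,D_as(q,y))\}$ if $a\in I$, and $S_e(y):=\{000...\}$ otherwise.
\end{proof}

We need pointclasses that contain a given reply system. By a {\em space} we mean a non-empty finite or countable product of copies of $2^\IN$.
All spaces are homeomorphic to $2^\IN$. For a non-empty subset $E$ of a space $W$, let $\Sigma(E)$ consist of all sets
\[\{x\in X:(\exists z\in E^\IN)\;(x,z)\in F\},\]
where $X$ is a space and $F\In X\times W^\IN$ is analytic.

\begin{lemma}[Pointclasses]
\label{lem:pointclass}
The class $\Sigma(E)$ contains $E$ and all analytic sets. It is closed under continuous preimages, finite unions, finite intersections and projections.
For every space $X$ it contains a {\em universal} set $U\In2^\IN\times X$, i.e., one whose sections are exactly the subsets of $X$ in $\Sigma(E)$.
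\end{lemma}
\begin{proof}
The set $E$ is obtained from the condition $x=z_0$. For intersections we interleave two sequences $z\in E^\IN$.
All other claims follow by applying the corresponding property of analytic sets (see \cite{Kec95}) to $F$.
\end{proof}

In particular, $\Sigma(E_0\times E_1)$ contains both of the non-empty sets $E_0$ and $E_1$.

\section{From Replies to Winning Strategies}
\label{sec:strategies}

In the {\em Gale-Stewart game} $A$, players I and II alternately play numbers, with I starting, and I wins if the resulting run belongs to $A$.
The axiom $\AD$ says that in each such game one player has a winning strategy. It is enough to require this for games
with moves in $\{0,1\}$~\cite{Myc64}.

Throughout this section we fix a single-valued reply system $S$. A reply can depend on everything the opponent does,
whereas a strategy must not look at future moves. To close this gap we encode the $m$--th move as membership in a set $Z_m$, where the complexity
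of $Z_m$ increases with $m$. A reply at level $m$ will then be too simple to depend on the later levels in an essential way.

Let $Y:=(2^\IN)^\IN$, with points $y=(y_0,y_1,...)$, and fix a homeomorphism $\iota:2^\IN\times Y\to2^\IN$.
Put $\Lambda_0:=\Sigma(S)$. Given $\Lambda_m$, take a universal set $U_m\In2^\IN\times Y$ in $\Lambda_m$ and let
\[Z_m:=\iota(U_m),\qquad \Lambda_{m+1}:=\Sigma\big(Z_m\times(2^\IN\setminus Z_m)\big).\]
Then $Z_m\in\Lambda_m$, and every set in $\Lambda_m$ is a continuous preimage of $Z_m$. Hence $\Lambda_{m+1}$ contains all sets in $\Lambda_m$ and their complements.
The $m$--th {\em label} of $y\in Y$ is
\[c_m(y):=\begin{cases}1&\mbox{if }y_m\in Z_m,\\0&\mbox{otherwise.}\end{cases}\]
We call $t:Y\to Y$ {\em simple} if its graph belongs to $\Lambda_0$. Continuous functions are simple. For simple $t$, Lemma~\ref{lem:pointclass} gives
\begin{equation}
\label{eq:simple}
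\{y\in Y:c_m(t(y))=1\}\in\Lambda_m.
\end{equation}
We transport $S$ to $Y$ by a homeomorphism. Then for every $R\In Y\times Y$ there is either a continuous $k:Y\to Y$ with $(x,k(x))\in R$ for all $x$,
or a simple $t:Y\to Y$ with $(t(y),y)\notin R$ for all $y$. We continue to call these alternatives (R1) and (R2).

\begin{definition}[Rich sets]
A {\em prediction} is a sequence $(B_m)_{m\in\IN}$ of subsets of $Y$ with $B_m\in\Lambda_m$. A point $y$ {\em fulfills it from $n$ on} if
\[c_m(y)=1\iff y\in B_m\qquad\mbox{for all }m\geq n.\]
A set $X\In Y$ is {\em $n$--rich} if every prediction is fulfilled from $n$ on by some $y\in X$.
\end{definition}

Every $n$--rich set is non-empty and $(n+1)$--rich. The first part of the next lemma is a simultaneous form of the diagonal argument behind Kleene's recursion theorem.

\begin{lemma}[Rich sets]
\label{lem:rich}
\
\begin{enumerate}
\item $Y$ is $0$--rich.
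\item If $X$ is $n$--rich and $i\in\{0,1\}$, then $\{y\in X:c_n(y)=i\}$ is $(n+1)$--rich.
\item If $X$ is $n$--rich and $P\In Y$ is in $\Lambda_n$, then $X\cap P$ or $X\setminus P$ is $(n+1)$--rich.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Define the continuous map $d:Y\to Y$ by $d(e)_m:=\iota(e_m,e)$. Given a prediction $(B_m)_m$, choose $e_m\in2^\IN$ such that the section
of $U_m$ at $e_m$ is $d^{-1}(B_m)$. For $e:=(e_m)_m$ and all $m$ we obtain
\[c_m(d(e))=1\iff(e_m,e)\in U_m\iff d(e)\in B_m.\]

(2) Given a prediction, replace $B_n$ by $Y$ if $i=1$ and by $\emptyset$ if $i=0$. Any $y\in X$ that fulfills the new prediction from $n$ on
has $c_n(y)=i$ and fulfills the old one from $n+1$ on.

(3) Suppose that $(B_m')_m$ is fulfilled from $n+1$ on by no point of $X\cap P$, and $(B_m'')_m$ by no point of $X\setminus P$.
For $m>n$ the set
\[B_m:=(B_m'\cap P)\cup(B_m''\setminus P)\]
belongs to $\Lambda_m$. Put $B_m:=\emptyset$ for $m\leq n$. No point of $X$ fulfills this prediction from $n+1$ on, which is a contradiction.
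\end{proof}

The reply system allows us to shrink any rich set to a compact one.

\begin{proposition}[Compact rich subsets]
\label{prop:compact}
Every $n$--rich set $X\In Y$ has a compact $n$--rich subset.
\end{proposition}
\begin{proof}
Consider the relation
\[R:=\{(x,y):y\in X\mbox{ and }c_m(y)=c_m(x)\mbox{ for all }m\geq n\}.\]
If $t$ is simple, then the sets in \eqref{eq:simple} form a prediction. Some $y\in X$ fulfills it from $n$ on, which means $(t(y),y)\in R$.
Thus (R2) fails, and there is a continuous $k:Y\to X$ that preserves all labels from $n$ on.

The set $k(Y)\In X$ is compact. Let $(B_m)_m$ be a prediction. Then $(k^{-1}(B_m))_m$ is a prediction too, and by Lemma~\ref{lem:rich}~(1) some $x\in Y$
fulfills it from $0$ on. For $m\geq n$ we get
\[c_m(k(x))=1\iff c_m(x)=1\iff k(x)\in B_m.\]
Hence $k(Y)$ is $n$--rich.
\end{proof}

\begin{theorem}[Single-valued replies]
\label{thm:single-valued}
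If there is a single-valued reply system, then $\AD$ holds.
\end{theorem}
\begin{proof}
Let $A\In2^\IN$. For $x,y\in Y$ put
\[\run(x,y):=c_0(x)\,c_1(y)\,c_2(x)\,c_3(y)...\in2^\IN\]
and consider $R:=\{(x,y):\run(x,y)\notin A\}$.
If (R1) holds via $k$, we side with player~II and put $t:=k$ and $r(y):=\run(y,t(y))$.
Otherwise (R2) holds via some $t$; then we side with player I and put $r(y):=\run(t(y),y)$.
In both cases $t$ is simple, and $r(y)$ is a run won by our player for every $y\in Y$. Moreover,
\[r(y)(m)=\begin{cases}c_m(t(y))&\mbox{if move $m$ belongs to our player,}\\ c_m(y)&\mbox{if move $m$ belongs to the opponent.}\end{cases}\]

We construct a strategy for our player by recursion on the length of positions. To each position $w\in\{0,1\}^m$ that is consistent with the strategy
we attach a compact $m$--rich set $K_w$ such that $w\prefix r(y)$ for all $y\in K_w$. For the empty position we take $Y$.
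Suppose that $K_w$ is given, where $|w|=m$.

If move $m$ belongs to the opponent, then for both $i\in\{0,1\}$ we use Lemma~\ref{lem:rich}~(2) and Proposition~\ref{prop:compact} to choose a compact $(m+1)$--rich set
\[K_{wi}\In\{y\in K_w:c_m(y)=i\}.\]
If move $m$ belongs to our player, then by \eqref{eq:simple} and Lemma~\ref{lem:rich}~(3) there is an $i\in\{0,1\}$ such that $\{y\in K_w:c_m(t(y))=i\}$ is $(m+1)$--rich.
The strategy plays this $i$, and we let $K_{wi}$ be a compact $(m+1)$--rich subset of that set.
There are finitely many choices for each $m$, so $\DC$ suffices for the construction.

Let $z$ be a run that follows the strategy. The sets $K_w$ with $w\prefix z$ form a decreasing sequence of non-empty compact sets.
A point $y$ of their intersection satisfies $r(y)=z$. Hence our player wins $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
That (1) implies (2) is Theorem~\ref{thm:Brattka}. That (2) implies (3) holds because $\DIS$ has a continuous witness function~\cite{Bra23}.
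By Lemma~\ref{lem:meet} a problem as in (3) is least, so it forms a witnessed basis.
Finally, (4) implies (1) by Proposition~\ref{prop:reply} and Theorem~\ref{thm:single-valued}.
\end{proof}

Under $\Unif$ this gives a sharp alternative for the bottom of the lattice.

\begin{corollary}[Failure of determinacy]
\label{cor:failure}
Assume $\Unif$ and that $\AD$ fails. Let $f$ and $f_a$ for $a\in I\In\IN^\IN$ be discontinuous problems.
Then there is a discontinuous $g\leqc f$ such that $f_a\not\leq_{\mathrm W}^*\widehat g$ for all $a\in I$.
\end{corollary}
\begin{proof}
For each $a\in I$ and each $q$ there is a $u\in\dom(f_a)$ on which $\Phi_q$ fails to solve $f_a$. By $\Unif$ we can select $u$ as a function of $\langle a,q\rangle$,
which yields a family of witness functions. By Theorem~\ref{thm:main} the family $(f_a)_{a\in I}$ is not a basis.
So there is a discontinuous $g_0$ such that no $f_a$ reduces to $\widehat{g_0}$. By Lemma~\ref{lem:meet} we can take $g:=f\sqcap g_0$.
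\end{proof}

\section{Multi-Valued Replies and Suslin Determinacy}
\label{sec:partitions}

Now let $S$ be an arbitrary reply system. We adapt three classical arguments: the coding lemma of Moschovakis~\cite[Section~7D]{Mos09},
Martin's method for proving partition properties, and the passage from partition properties to Suslin determinacy due to
Kechris, Kleinberg, Moschovakis and Woodin~\cite{KKMW81}. Multi-valued replies suffice here because they enter only through unions and suprema.
We give the proofs, since the usual statements of the first two assume $\AD$.

Fix an infinite ordinal $\nu$ and a surjection $\pi:2^\IN\to\nu$. Let
\[{\prec}:=\{(a,b):\pi(a)<\pi(b)\},\qquad\Lambda:=\Sigma(S\times{\prec}).\]
Take $U'\in\Lambda$ universal for the subsets of $(2^\IN)^4$ in $\Lambda$. For $x=\langle e,a\rangle\in2^\IN$ let
\[U_x:=\{(b,c):(e,e,a,b,c)\in U'\}.\]
If $B\In(2^\IN)^4$ is in $\Lambda$, then it is the section of $U'$ at some $e$, and
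\begin{equation}
\label{eq:recursion}
U_{\langle e,a\rangle}=\{(b,c):(e,a,b,c)\in B\}\qquad\mbox{for all }a.
\end{equation}
In particular, every subset of $(2^\IN)^2$ in $\Lambda$ has the form $U_x$. For $\xi<\nu$ we put
\[V(x,\xi):=\{c:(\exists b)\;(\pi(b)=\xi\mbox{ and }(b,c)\in U_x)\}.\]

\begin{lemma}[Coding]
\label{lem:coding}
For every family $(N_\xi)_{\xi<\nu}$ of non-empty subsets of $2^\IN$ there is an $x$ with $\emptyset\neq V(x,\xi)\In N_\xi$ for all $\xi<\nu$.
\end{lemma}
\begin{proof}
Call $x$ {\em sound} if $V(x,\xi)\In N_\xi$ for all $\xi<\nu$. Suppose that the claim fails.
Then every sound $x$ has a least $\ell(x)<\nu$ with $V(x,\ell(x))=\emptyset$. We use two observations.
\begin{enumerate}
\item[(a)] For sound $x$ there is a sound $y$ with $\ell(y)>\ell(x)$. It is obtained by adding one pair to $U_x$.
\item[(b)] If $M\in\Lambda$ consists of sound points, then there is a sound $x^*$ with $\ell(x^*)\geq\ell(x)$ for all $x\in M$.
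It is obtained by taking $U_{x^*}=\bigcup_{x\in M}U_x$.
\end{enumerate}
Let $(x,y)\in R$ if and only if $x$ is not sound, or both are sound and $\ell(y)>\ell(x)$.

Suppose that (R2) holds via $e$. Then $M:=\bigcup_yS_e(y)\in\Lambda$ consists of sound points. By (b) and (a) there is a sound $y$ with
$\ell(y)>\ell(x)$ for all $x\in M$. Any $x\in S_e(y)$ then satisfies $(x,y)\in R$, a contradiction.

Suppose that (R1) holds via $k$. By \eqref{eq:recursion} there is an $e$ with
\[U_{\langle e,a\rangle}=\bigcup_{a'\prec a}U_{k\langle e,a'\rangle}\qquad\mbox{for all }a.\]
By induction on $\pi(a)$, the point $\langle e,a\rangle$ is sound with $\ell\langle e,a\rangle\geq\pi(a)$, and hence $k\langle e,a\rangle$ is sound with
$\ell(k\langle e,a\rangle)>\pi(a)$. Now (b), applied to $\{k\langle e,a\rangle:a\in2^\IN\}$, gives $\ell(x^*)\geq\nu$, again a contradiction.
\end{proof}

The following are standard properties of the class of sets that are inductive over the reals in a given set, with real parameters
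(see \cite{Mos74} and \cite[Section~7C]{Mos09}). They do not depend on determinacy.

\begin{fact}[Inductive sets]
\label{fact:inductive}
Given finitely many subsets of spaces, there is a class $\Gamma$ of subsets of spaces with the following properties.
Here $\Delta$ denotes the class of sets that belong to $\Gamma$ together with their complements.
\begin{enumerate}
\item $\Delta$ contains the given sets and all Borel sets.
\item $\Gamma$ is closed under continuous preimages, finite unions, finite intersections, and existential and universal quantification over $2^\IN$.
\item There are $P\In2^\IN$ in $\Gamma\setminus\Delta$, an ordinal $\kappa$ and a surjection $\varphi:P\to\kappa$ such that both
\[\{(x,y):x\in P,\ \varphi(x)\leq\varphi(y)\}\quad\mbox{and}\quad\{(x,y):x\in P,\ \varphi(x)<\varphi(y)\}\]
are in $\Gamma$, where we set $\varphi(y):=\kappa$ for $y\notin P$.
\end{enumerate}
\end{fact}

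We fix such $\Gamma,P,\varphi,\kappa$ for the sets $S$, $\prec$ and $U'$. By (3), each set $P_\beta:=\{x:\varphi(x)\leq\beta\}$ with $\beta<\kappa$ is in $\Delta$.
We also have {\em boundedness}: if $M\In P$ is in $\Delta$, then $\varphi(M)$ is not cofinal in $\kappa$.
Otherwise the complement of $P$ would be $\{y:(\forall x\in M)\;\varphi(x)<\varphi(y)\}$, which is in $\Gamma$. In particular, $\kappa$ is a limit ordinal.

We call $x$ {\em valid at} $\xi<\nu$ if $V(x,\xi)\In P$. In this case boundedness gives
\[F_x(\xi):=\sup\varphi(V(x,\xi))<\kappa.\]
By Lemma~\ref{lem:coding}, every function $F:\nu\to\kappa$ equals $F_x$ for some $x$ that is valid everywhere.
Since $\bigcup_\xi V(x,\xi)$ is then a subset of $P$ in $\Delta$, we conclude that
\begin{equation}
\label{eq:cofinality}
\mbox{every function }F:\nu\to\kappa\mbox{ is bounded below }\kappa.
\end{equation}
Thus $\kappa$ has uncountable cofinality, and countable intersections of closed unbounded subsets of $\kappa$ are closed unbounded.

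Let $L$ be a well-ordered set and $C\In\kappa$. We call $h:L\to\kappa$ {\em $C$--special} if $h(t)=\sup_nG(t,n)$ for some strictly increasing
$G:L\times\IN\to C$, where $L\times\IN$ is ordered lexicographically. Such functions are strictly increasing, and their restrictions are again $C$--special.
If $C$ is unbounded and $|L|\leq|\nu|$, then $C$--special functions on $L$ exist, since \eqref{eq:cofinality} allows us to construct $G$ by recursion.

\begin{proposition}[Partitions]
\label{prop:partition}
Let $L$ be a well-ordered set such that $L\times\IN$ has order type at most $\nu$, and let $\mathcal A$ be a set of functions $L\to\kappa$.
Then there is a closed unbounded $C\In\kappa$ such that $\mathcal A$ contains all or none of the $C$--special functions on $L$.
\end{proposition}
\begin{proof}
We identify $L\times\IN$ with its order type $\mu\leq\nu$. If $x$ and $y$ are valid at all $\xi<\mu$, then let
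\[h_{x,y}(t):=\sup_n\max\{F_x(t,n),F_y(t,n)\}.\]
Let $(x,y)\in R$ if and only if one of the following holds:
\begin{itemize}
\item for some $\xi<\mu$, the point $x$ is not valid at $\xi$, while $y$ is valid at all $\eta<\xi$;
\item both points are valid at all $\xi<\mu$, and $h_{x,y}\in\mathcal A$.
\end{itemize}
If (R1) holds, let $Q(v):=\{k(v)\}$ and $\mathcal B:=\mathcal A$. Otherwise (R2) holds; then let $Q(v):=S_e(v)$ and let $\mathcal B$ be the complement of $\mathcal A$.
In both cases the relation $w\in Q(v)$ is in $\Delta$, each $Q(v)$ is non-empty, and every $w\in Q(v)$ satisfies the following.
\begin{enumerate}
\item[(a)] If $\xi<\mu$ and $v$ is valid at all $\eta\leq\xi$, then $w$ is valid at $\xi$.
\item[(b)] If $v$ is valid at all $\xi<\mu$, then $h_{v,w}\in\mathcal B$.
\end{enumerate}

For $\beta<\kappa$ let $M_\beta$ be the union of the sets $V(w,\xi)$ over all $\xi<\mu$, all $v$ with $V(v,\eta)\In P_\beta$ for every $\eta\leq\xi$,
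and all $w\in Q(v)$. Using $\prec$, the ordinal quantifiers become quantifiers over $2^\IN$, so $M_\beta\in\Delta$. By (a) we have $M_\beta\In P$.
Hence $\theta(\beta):=\sup\varphi(M_\beta)<\kappa$. The function $\theta$ is monotone and $\kappa$ has uncountable cofinality. Therefore
\[C:=\{\gamma<\kappa:(\forall\beta<\gamma)\;\theta(\beta)<\gamma\}\]
is closed unbounded.

Let $h$ be $C$--special via $G:\mu\to C$. Take an everywhere valid $v$ such that $F_v$ extends $G$, and take $w\in Q(v)$. Then
\[F_w(t,n)\leq\theta(G(t,n))<G(t,n+1)\]
for all $t$ and $n$. Thus $h=h_{v,w}$, which belongs to $\mathcal B$ by (b).
\end{proof}

A set $A\In\IN^\IN$ is {\em Suslin} if it is the projection of the set of infinite branches of a tree on $\IN\times\lambda$ for some ordinal $\lambda$.

\begin{theorem}[Multi-valued replies]
\label{thm:multi-valued}
If there is a reply system, then the Gale-Stewart game $A$ is determined for every Suslin set $A\In\IN^\IN$.
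\end{theorem}
\begin{proof}
Let $A\neq\emptyset$ be given by a tree $T$ on $\IN\times\lambda$. The ordinals that occur on the leftmost branches above points of $A$ form a surjective image of $A\times\IN$.
Restricting $T$ to them, we can assume that $\lambda$ is infinite and a surjective image of $2^\IN$.

We order $\lambda^{<\omega}$ by the Kleene-Brouwer ordering, which well-orders each $\lambda^{\leq n}$. For $s\in\IN^*$ and $z\in\IN^\IN$ let
\[T_s:=\{t\in\lambda^{\leq|s|}:(s|_{|t|},t)\in T\},\qquad T_z:=\bigcup_{s\prefix z}T_s.\]
Then $z\notin A$ if and only if $T_z$ is well-ordered. Let $\nu$ be the sum of the order types of the sets $\lambda^{\leq n}\times\IN$ for $n\in\IN$.
Then $|\nu|=|\lambda|$, and we use the preceding results for this $\nu$.

A {\em state} is a pair $(s,h)$, where $s\in\IN^*$ has even length and $h:T_s\to\kappa$ is strictly increasing.
For $i\in\IN$, its {\em $i$--successors} are the states $(sij,h')$ with $j\in\IN$ and $h'\supseteq h$.
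By transfinite recursion, a state has rank at most $\gamma$ if, for some $i$, all its $i$--successors have rank below $\gamma$.
For a ranked state let $m(s,h)$ be the least $i$ such that all $i$--successors have smaller rank. For an unranked state let $m(s,h):=0$.

Suppose first that some state with empty $s$ is unranked. An unranked state has an unranked $i$--successor for every $i$.
As there are only countably many positions, $\DC$ provides a strategy for player II together with unranked states for all positions of even length that are consistent with it,
each being a successor of the previous one. Along a run $z$ that follows this strategy, the union of the functions $h$ embeds $T_z$ into $\kappa$.
So $z\notin A$, and player II wins.

Suppose now that all states with empty $s$ are ranked. For each $s$ of even length and each $i\in\IN$ we apply Proposition~\ref{prop:partition} to the set of those $h$
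for which $(s,h)$ is a state with $m(s,h)=i$. Let $C$ be the intersection of the resulting closed unbounded sets.
Then $m(s,h)$ has the same value $\sigma(s)$ for all $C$--special $h$ on $T_s$. This defines a strategy $\sigma$ for player I.

Assume that a run $z$ follows $\sigma$ and $z\notin A$. Then $T_z$ is well-ordered and $|T_z|\leq|\nu|$, so there is a $C$--special $h:T_z\to\kappa$.
The states $(s,h|_{T_s})$, for the prefixes $s\prefix z$ of even length, have strictly decreasing ranks. This is impossible, so $\sigma$ is winning.
\end{proof}

The last ingredient is the following theorem.

\begin{fact}[Kechris and Woodin~\cite{KW83}]
\label{fact:KW}
In $\ZF+\DC+V=L(\IR)$, if every Suslin set is determined, then $\AD$ holds.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:Suslin}]
If there is a basis, then all Suslin sets are determined by Proposition~\ref{prop:reply} and Theorem~\ref{thm:multi-valued}.
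A set that is Suslin in $L(\IR)$ is Suslin via the same tree, by absoluteness of well-foundedness. Strategies are coded by reals, so such a set is determined in $L(\IR)$.
Since $L(\IR)$ inherits $\DC$, Fact~\ref{fact:KW} applies there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Schroeder}]
By Theorem~\ref{thm:Brattka}, $\AD$ implies $\LDP$. The converse follows from Corollary~\ref{cor:failure} under $\Unif$, and from Theorem~\ref{thm:Suslin} under $V=L(\IR)$.
This proves (1). By Theorem~\ref{thm:Suslin}, every model of $\ZF+\DC+\LDP$ has an inner model of $\ZF+\DC+\AD$, which gives (2).
The axiom of choice implies $\Unif$ and refutes $\AD$, so (3) follows from Corollary~\ref{cor:failure}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

A positive answer to Schr\"oder's question has exactly the consistency strength of $\AD$.
If all multi-valued functions on Baire space have realizers, or if $V=L(\IR)$, then there are just two possibilities.
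Either $\AD$ holds and the lattice begins with the degrees of the nowhere defined problem, $\id$ and $\DIS$,
or $\AD$ fails and the discontinuous problems have no basis indexed by reals at all.

One case is not settled by our results.

\begin{question}
Does $\LDP$ imply $\AD$ in $\ZF+\DC$?
\end{question}

By Theorem~\ref{thm:main} it is equivalent to ask whether a least discontinuous problem must have a witness function.
The obstacle to our method appears in Proposition~\ref{prop:compact}. There a single-valued reply supplies one sequence of labels for each point, and hence a prediction,
whereas a multi-valued reply only supplies a non-empty set of such sequences.
A counterexample would have to be a model in which all Suslin sets and all sets of reals in $L(\IR)$ are determined, $\Unif$ fails,
and the least discontinuous problem lies strictly below $\DIS$.

\end{document}
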